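\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}\newcommand\ee{\mathbf e}\newcommand\pa{\partial}
\newcommand\cP{\mathcal P}\newcommand\cT{\mathcal T}\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}\newcommand\cR{\mathcal R}\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}\newcommand\cC{\mathcal C}\newcommand\ep{\epsilon}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\dv{div}\DeclareMathOperator\supp{supp}

\title[The semiclassical resolvent down to zero energy]{The semiclassical resolvent for long-range potentials, down to zero energy}
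\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Delta$ be the Laplacian of an asymptotically conic manifold. Hassell and Wunsch showed that the kernel of $(h^2\Delta+V-E-i0)^{-1}$ is built from Legendre distributions when $h$ is small, $E>0$ is a fixed nontrapping energy, and $V$ is smooth at infinity and $O(r^{-2})$. We prove such a description, with symbolic phases and amplitudes, for all long-range metrics and potentials. If $V\sim-Zr^{-\alpha}$ with $0<\alpha<2$, as for an attractive Coulomb tail, the description is uniform in $0<h\le1$ and down to the threshold $E=0$, which is included. Both statements follow from a theorem on ends that need not have any limit at infinity. We also treat low energies for repulsive potentials, and show that the result fails for potentials of order zero and, at the threshold, for $\alpha=2$.
\end{abstract}

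\maketitle
\tableofcontents

\part{Introduction}
\section{Overview}

This paper describes the Schwartz kernel of the resolvent of a Schr\"odinger operator in the joint limit of large distance, small Planck constant and low energy. Let $X$ be the interior of a compact connected manifold of dimension $n\ge2$ with boundary $Y$, and let $r\ge1$ be the reciprocal of a boundary defining function. Write $S^m$ for the smooth functions all of whose derivatives by $r\pa_r$ and $\pa_y$ are $O(r^m)$. We assume that near infinity
$$
g=dr^2+r^2k_0+g_1,
$$
where $k_0$ is a metric on $Y$ and the coefficients of $g_1$ in the frame $dr,\,r\,dy$ belong to $S^{-\ep}$ for some $\ep>0$. For a real potential $V$ put
$$
P=h^2\Delta+V-E,\qquad R=(P-i0)^{-1},
$$
with $\Delta\ge0$. The energy $E$ is \emph{nontrapping} if each null bicharacteristic, or \emph{ray}, of $P$ escapes to infinity in both directions.

Hassell and Wunsch \cite[Theorem 1.1]{HW} considered a smooth scattering metric and a potential with $r^2V$ smooth up to $Y$. For a fixed nontrapping $E>0$ and small $h$ they split $R$ into three parts: a pseudodifferential operator, an intersecting Legendre distribution near the diagonal, and a Legendre distribution carried by the manifold $L_+$ of forward ray segments. The last part has a conic singularity at infinity, which comes from segments that pass far inside both of their endpoints.

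These hypotheses exclude a Coulomb tail, and the result gives no control as $E\to0$. We remove both restrictions. Let $I$ be a compact interval of energies, and assume one of the following.
\begin{itemize}
\item[(A)] $V\in S^{-\ep}$ and $I\subset(0,\infty)$. In this case put $Z=0$.
\item[(B)] $V+Zr^{-\alpha}\in S^{-\alpha-\ep}$, with constants $Z>0$ and $-2\le\alpha<2$, and $I\subset[0,\infty)$.
\end{itemize}
The relevant measure of distance is the number of wavelengths, which is comparable to $\varpi/h$, where
$$
\varpi=r\,(E+Zr^{-\alpha})^{1/2}.
$$
A prime will indicate evaluation at the second variable $z'$ of a kernel.

\begin{theorem}\label{main}
Assume \textup{(A)} or \textup{(B)}, and that every $E\in I$ is nontrapping. There are symbols $w\asymp r^{1-n/2}$ and $\rho\asymp\varpi$, with $|d\rho|_g^2=E-V$ near infinity, such that for $0<h\le1$ and $E\in I$ the kernel of $R$ is $ww'\cR$, where
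\begin{equation}\label{form}
\cR=\sum_{j\ge0}e^{-2j}(A_j+B_j)+\frac{e^{i(\rho+\rho')/h}}{h\sqrt{\rho\rho'}}
\Big(\sum_{j\ge0}\hbar_j^{-(n-1)/2}K_j+K_\infty\Big),\qquad \hbar_j=he^{-j}.
\end{equation}
The terms with index $j$ are semiclassical objects with Planck constant $\hbar_j$:
\begin{itemize}
\item $A_j$ is a pseudodifferential operator of order $-2$, and $B_j$ is an intersecting Legendre distribution for the diagonal and $L_+$; both are supported where $\rho\asymp\rho'\asymp e^j$;
\item $K_j$ is a Legendre distribution associated with those segments in $L_+$ on which $\min\rho\asymp e^j$, and is supported where $\rho,\rho'\gtrsim e^j$;
\item $K_\infty$ is a symbol of order zero in each of $z,z'$, and is $O(h^\infty)$ with all derivatives.
\end{itemize}
All phases and amplitudes satisfy the bounds of Section~\ref{sec:leg}, uniformly in $j$, $h$ and $E$. At $E=0$, $R$ denotes the limit as $E\downarrow0$, which exists. If $h$ is restricted to an interval $[h_0,1]$ with $h_0>0$, the nontrapping assumption is unnecessary.
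\end{theorem}

For example, on $\RR^n$ every $E\ge0$ is nontrapping for $V=-Z\langle z\rangle^{-1}$. In the setting of \cite{HW}, formula \eqref{form} is a dyadic form of their decomposition, with the same orders; see Section~\ref{sec:mot}. They also obtain Taylor expansions at infinity. Our coefficients have none, and symbol estimates take their place.

A repulsive potential pushes the classically allowed region to infinity as $E\to0$. We can describe the kernel on a neighbourhood of that region.

\begin{corollary}\label{rep}
Let $V>0$ and $V-Z(y)r^{-\alpha}\in S^{-\alpha-\ep}$, with $\alpha>0$ and $Z>0$ smooth on $Y$. Put
$$
\hat r=E^{1/\alpha}r,\qquad \hat g=E^{2/\alpha}g,\qquad \hat h=hE^{1/\alpha-1/2}.
$$
For each $\delta>0$ there is $c>0$ such that, for $0<E,\hat h\le c$ and on $\{\hat r,\hat r'\ge4\delta\}$, the kernel of $ER$ with respect to $\hat g$ has the form given in Theorem~\ref{main}, with $\hat h$ in place of $h$, $w\asymp\hat r^{1-n/2}$ and $\rho\asymp\hat r$. The bounds are uniform, except that none is asserted for the $\hat h$-derivatives of $K_\infty$.
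\end{corollary}

For $\alpha=2$ this concerns operators of the class studied in \cite{HW}, and it covers all small $h$ and $E$, with no relation between them.

One might hope to take $\ep=0$ in (A), or $\alpha=2$ in (B). Neither is possible. Let $d$ be the distance for the metric $r^{-2}g$. Estimating each term of \eqref{form} in absolute value gives, for some $N$,
\begin{equation}\label{bound}
|R(z,z')|\le C\,\frac{(rr')^{1-n/2}}{\sqrt{\varpi\varpi'}}\Big(\frac{\min(\varpi,\varpi')}{h}\Big)^{N}\big(1+d(z,z')^{1-n}\big).
\end{equation}
Even this weak consequence fails at both endpoints.

\begin{theorem}\label{sharp}
Let $X=\RR^n$ with the flat metric.

\textup{(i)} Let $V=V_0(z/|z|)$ for large $|z|$, where the critical set of $V_0$ has measure zero. All large energies are nontrapping. For each $h$, however, there is no open interval of energies above $\max V$ on which \eqref{bound} holds with $\varpi=r$.

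\textup{(ii)} Let $V=-\langle z\rangle^{-2}$. All $E\ge0$ are nontrapping. For $h=(m+n/2-1)^{-1}$, $m=1,2,\dots$, however, \eqref{bound} with $\varpi=(Er^2+1)^{1/2}$ does not hold uniformly as $E\downarrow0$.
\end{theorem}

The construction in \cite{HW} grew out of work of Melrose--Zworski \cite{MZ} and Hassell--Vasy \cite{HV} at fixed energy. Vasy \cite{Va} extended \cite{MZ} to long-range terms of Coulomb type. For general long-range perturbations, the parametrix of Isozaki--Kitada \cite{IK} describes propagation in the outgoing region; Bouclet--Mizutani \cite{BM} developed it on asymptotically conic manifolds. At low energy and with $h=1$, Guillarmou--Hassell--Sikora \cite{GHS} found the whole kernel for short-range potentials.

The study of the threshold for slowly decaying potentials goes back to Yafaev \cite{Ya} and Nakamura \cite{Na}. In the attractive case, Fournais--Skibsted \cite{FS} proved limiting absorption at zero energy, and Derezi\'nski--Skibsted \cite{DS} developed the scattering theory. The closest result is that of Sussman \cite{Su}, who obtained the joint low-energy and large-distance asymptotics of $Rf$ for Coulomb-like potentials, with $h=1$ and $f$ a fixed rapidly decreasing function. Stucker \cite{St} has recently proved semiclassical estimates near the threshold for a repulsive inverse-square tail. To our knowledge, a uniform description of the kernel in case (B), with both variables free to go to infinity, is new even for $h=1$.

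Several ideas below are borrowed. The order of the parametrix construction is that of \cite{HV,HW}. Geodesic coordinates for the metric $(E-V)g$ were used by Agmon--Cruz-Sampedro--Herbst \cite{ACH} and, at low energy, by Skibsted \cite{Sk}. Convexity of the end, in place of convergence, is the hypothesis of the radiation estimates of Ito--Skibsted \cite{IS}. Lemma~\ref{rellich} adapts Kato's monotonicity argument \cite{Ka}. The concentration behind Theorem~\ref{sharp}(i) was found by Herbst \cite{He}; see also Perthame--Vega \cite{PV}.

In Sections~\ref{sec:mot} and \ref{sec:ends} we introduce a class of ends with no limit at infinity. Part~2 defines the distributions and states the structure theorem for this class, and Part~3 proves it. Part~4 deduces the three results above.

\section{Geometric motivation}\label{sec:mot}

\subsection{The Jacobi metric}
Where $E>V$, rays are geodesics of $(E-V)g$, and their action is their length. For an exact cone and $V=-Zr^{-\alpha}$, $0<\alpha<2$, this metric is
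$$
d\rho^2+\rho^2\beta^2k_0,\qquad \rho=\int_0^r\varpi\,\frac{dr}r,\qquad\beta=\varpi/\rho .
$$
The aperture $\beta$ is close to $1-\alpha/2$ for $r\ll E^{-1/\alpha}$ and close to $1$ for $r\gg E^{-1/\alpha}$. The transition moves to infinity as $E\to0$. Thus these metrics do not approach their limiting cones uniformly, and a construction that starts from the cone at infinity cannot be uniform. What persists is that $\beta$ is an elliptic symbol of order zero and that the spheres are uniformly convex. We shall use nothing more.

\subsection{Scales}
On the shell $\rho\asymp e^j$, rescaling makes the equation semiclassical with Planck constant $\hbar_j$. A ray segment whose innermost point lies in this shell is almost radial outside a bounded number of neighbouring shells. Its action is therefore $\rho+\rho'+O(e^j)$, however distant its endpoints may be. This explains \eqref{form}.

To compare with \cite{HW}, take $\rho=r$ and put $x_1=r/r'$, $x_2=1/r$, $\varsigma=e^j/r$. The phase $(\rho+\rho'+e^j\psi)/h$ becomes $(1+x_1+\varsigma x_1\psi)/(x_1x_2h)$. This is the phase of a Legendrian conic pair in \cite[Section 6]{HW}, and the sum over $j$ corresponds to their integral in $\varsigma$.

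\section{Quasiconic ends}\label{sec:ends}

Identify the complement of a relatively compact open subset of $X$, the \emph{core}, with $[s_0,\infty)_s\times Y$, where $s_0>0$. Extend the \emph{height} $s$ smoothly so that $0\le s<s_0$ in the core. Fix a positive density $dm$ equal to $ds\,dy$ on the end.

A function or tensor, or a family of them, is \emph{tame} if it and each of its derivatives are uniformly bounded. Here we use the coordinates $(s,y)$ on the end and finitely many charts over the core. The same word applies in the presence of further variables. Let $\cB$ be the space of tame functions on $X$, and let $\cS=\bigcap_m e^{-ms}\cB$.

\begin{defn}\label{qc}
A family of operators $P=h^2\Delta_g-U$, with $U$ real, has \emph{quasiconic ends} if $g$, $g^{-1}$ and $U$ are tame on $\{s\le s_0+1\}$, and if on the end $U>0$ and
\begin{itemize}
\item[(Q1)] $Ug=e^{2s}(ds^2+k(s))$, where $k$, $k^{-1}$ and $d\log U$ are tame;
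\item[(Q2)] $\pa_s(e^{2s}k)\ge c\,e^{2s}k$ for a fixed $c>0$.
\end{itemize}
It is \emph{uniformly nontrapping} if also
\begin{itemize}
\item[(Q3)] the time that a ray spends in $\{s\le s_0+1\}$ is uniformly bounded.
\end{itemize}
\end{defn}

The metrics $k(s)$ on $Y$ need not converge; they may, for instance, be periodic in $s$. Constants below are uniform over the family.

Choose $\Omega>0$ with $\Omega^2=e^{2s}/U$ on the end and $\log\Omega$ tame over the core. Put $g_b=\Omega^{-2}g$, and define $w>0$ by $w^2dg=\Omega^2dm$. Then
\begin{equation}\label{cP}
\cP:=\Omega^2w^{-1}Pw=h^2(-\dv\nabla+q)-\Omega^2U .
\end{equation}
The gradient is taken for $g_b$ and the divergence for $dm$, and $q=\Omega^2w^{-1}\Delta_gw$ is real and tame. If $\cR$ is the kernel, with respect to $dm$, of an inverse of $\cP$, then $ww'\cR$ is the kernel, with respect to $dg$, of an inverse of $P$. On the end,
$$
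\cP=h^2(D_s^2+\Lambda(s))-e^{2s},
$$
where $\Lambda(s)$ is a real symmetric operator on $L^2(Y,dy)$ with tame coefficients and principal symbol $|\eta|^2_{k(s)}$.

Put $\rho=e^s$ and $\ee=\rho^{-1/2}e^{i\rho/h}$. We call the elements of $\ee\cB$ \emph{outgoing}. A direct computation shows that $\cT:=h^{-1}\ee^{-1}\cP\ee$ is given on the end by
\begin{equation}\label{cT}
\cT=2e^sD_s+h\cL,\qquad \cL=(D_s+i/2)^2+\Lambda(s).
\end{equation}

\part{Machinery}
\section{Legendre distributions at all scales}\label{sec:leg}

\subsection{Definitions}
A ray segment from $(z',\zeta')$ to $(z,\zeta)$, with action $\tau=\int\zeta\,dz$, determines a point $(z,\zeta,z',-\zeta',\tau)$. These points form the \emph{propagating Legendrian} $L_+$. A phase function $\Phi(z,z',v)$ parametrizes a piece of $L_+$ if that piece is the image of $\{d_v\Phi=0\}$ under $(z,d_z\Phi,z',d_{z'}\Phi,\Phi)$.

\begin{defn}\label{leg}
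A family of kernels is \emph{Legendrian of scale $j$} if each is supported in $\{s,s'\ge j-C\}$ and is a sum, with at most $C$ terms over any set of unit $g_b$-diameter, of integrals
$$
\hbar_j^{-m/2}\int_{\RR^m}e^{i\psi(z,z',v)/\hbar_j}a(z,z',v,\hbar_j)\,dv,\qquad 0\le m\le C,
$$
with the following properties.
\begin{itemize}
\item[(i)] The phase $\psi$ is real and tame on a ball of fixed radius. The amplitude $a$ is supported in the concentric ball of half the radius, and is tame in all its variables down to $\hbar_j=0$.
\item[(ii)] The differentials $d(\pa\psi/\pa v_1),\dots,d(\pa\psi/\pa v_m)$ are uniformly independent.
\item[(iii)] The function $\rho+\rho'+e^j\psi$ parametrizes a piece of $L_+$ made of segments with $|\min s-j|\le C$.
\end{itemize}
All constants are independent of $j$.
\end{defn}

We say that $\cR$ \emph{has the form} \eqref{form} if the following hold. The $K_j$ are Legendrian of scale $j$, and $h^{-N}K_\infty$ is tame in $(z,z',h)$ for every $N$. The $A_j$ and $B_j$ are supported in $\{|s-j|,|s'-j|\le C\}$, and each is a sum of boundedly many terms supported in coordinate charts. For $A_j$ these are $\hbar_j$-pseudodifferential operators whose symbols range over a bounded set of order $-2$. For $B_j$ they are intersecting distributions in the sense of \cite{MU}, namely
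\begin{equation}\label{B}
\hbar_j^{-n-1}\int_0^\infty\!\!\int_{\RR^n}e^{i(S(t,z,\zeta)-z'\cdot\zeta)/\hbar_j}\,b(t,z,z',\zeta,\hbar_j)\,d\zeta\,dt .
\end{equation}
Here $S$ and $b$ are tame, $b$ has bounded support, and $S$ generates the flow of the $\hbar_j$-principal symbol of $e^{-2j}\cP$.

\begin{theorem}\label{general}
Consider a uniformly nontrapping family with quasiconic ends, and let $0<h\le1$. For every $f\in\cS$ the equation $\cP u=f$ has a unique outgoing solution $u=\cR f$. The kernel of $\cR$ has the form \eqref{form}, uniformly over the family. If $h$ is bounded away from zero, \textup{(Q3)} may be omitted.
\end{theorem}

\subsection{Symbol calculus}
We use the elliptic parametrix and the short-time WKB construction \cite[Chapters 4 and 10]{Zw}. We also use two standard facts about compactly supported semiclassical Lagrangian distributions, normalized as in Definition~\ref{leg}; see \cite{Ho,Du}.
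\begin{itemize}
\item[(L1)] Microlocally and modulo $O(\hbar^\infty)$, such a distribution can be written with any nondegenerate phase that parametrizes the same Lagrangian with the same critical values.
\item[(L2)] Let $Q$ be a semiclassical differential operator with real principal symbol, and let $F$ be such a distribution whose Lagrangian is characteristic for $Q$. Suppose that the forward bicharacteristics from the microsupport of $F$ leave a compact region $D$ in bounded time and do not return. Solving the transport equations gives a Lagrangian distribution $K$, microsupported on these bicharacteristics, with $\hbar^{-1}QK=F+O(\hbar^\infty)$ in the interior of $D$.
\end{itemize}
We apply these only on regions of bounded size, to tame families of operators and of uniformly nondegenerate phases. Such families are relatively compact in $C^\infty$. Hence finitely many choices of coordinates and cutoffs suffice, and the resulting phases, amplitudes and remainders satisfy uniform bounds. Asymptotic sums are formed by Borel's lemma in the Fr\'echet space of tame families.

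\part{Resolvent}
\section{Structure of the propagating Legendrian}

Write covectors on the end as $\xi\,ds+\eta\,dy=e^s(\nu\,ds+\mu\,dy)$, and measure $\mu$ and $\eta$ with $k(s)$. On rays $\nu^2+|\mu|^2=1$. We follow them by the Hamilton field of $\cP$ multiplied by $e^{-s}/2$. Hamilton's equations give $\dot\nu=-\frac12\pa_s(e^{-2s}k^{-1})(\eta,\eta)$. By (Q1) and (Q2), therefore,
\begin{equation}\label{flow}
\dot s=\nu,\qquad\dot\nu=\kappa(1-\nu^2),\qquad\frac{d|\mu|}{dt}=-\kappa\nu|\mu|,\qquad c\le\kappa\le C .
\end{equation}

\begin{lemma}\label{rays}
\textup{(i)} A ray spends bounded time in each region $\{|s-j|\le C\}$. Once it is in the end with $\nu\ge0$, its height increases to infinity.

\textup{(ii)} A ray starting with $\nu\ge0$, or with $|\mu|\ge\ep_1>0$, descends by at most $C(\ep_1)$.

\textup{(iii)} On a forward ray starting at height at most $j+C$, we have $|\eta|\le C'e^j$ whenever the ray is in the end.
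\end{lemma}

\begin{proof}
By \eqref{flow}, $\nu$ is nondecreasing, and $|\nu|\ge1/2$ outside a time interval of bounded length. With (Q3) this gives (i).

During descent $d\log|\mu|=\kappa|ds|$, and $|\mu|\le1$. So the ray turns or reaches the core after descending by at most $c^{-1}\log(1/\ep_1)$. In the core it can descend by at most $s_0$. This gives (ii).

For (iii), the norm of $\eta$ in a fixed metric on $Y$ has logarithmic derivative $O(|\mu|)$. Along a part of a ray lying in the end,
$$
\int|\mu|\,dt\le\int_{-1}^1\frac{d\nu}{c\sqrt{1-\nu^2}}=\frac\pi c .
$$
Thus $|\eta|$ changes by a bounded factor along it. Initially, or on leaving the core, $|\eta|\le e^s\le Ce^j$.
\end{proof}

On the part of a ray where $\nu>0$ we may use height as the parameter. Fix $\sigma$, put $t=s-\sigma$, and replace $\eta$ by $e^{-\sigma}\eta$. Solving the characteristic equation for $\xi$ shows that $(y,\eta)$ follows the time-dependent Hamiltonian
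\begin{equation}\label{ham}
e^{-t}H,\qquad H=\frac{|\eta|_{k(\sigma+t)}^2}{1+\big(1-e^{-2t}|\eta|^2_{k(\sigma+t)}\big)^{1/2}} .
\end{equation}
The function $H$ is tame where $|\eta|\le C$ and $e^{-t}|\eta|\le1/2$. Since $e^{-t}$ is integrable, Gronwall's inequality shows that trajectories in this region are tame functions of $\sigma$, $t$ and their initial data, \emph{uniformly up to $t=\infty$}. No convergence of $k$ is needed for this.

\begin{lemma}\label{cone}
Given $c_0>0$ there is $\ep_0>0$ with the following property. Let $\cC$ be the set of pairs $(z,z')$, with $s_0\le s\le s'-c_0$, such that $z'$ lies on a ray leaving $z$ with $\nu>0$ and $|\mu|<\ep_0$. This ray is unique. Its initial $\mu$ and its $y$-coordinate at height $s+t$ are tame functions of $(z,z',t)$. Its action is
$$
\tau=\rho'-\rho+\rho\,\phi(z,z'),
$$
where $\phi$ is tame and $\pa_y\pa_{y'}\phi$ has a tame inverse.
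\end{lemma}

\begin{proof}
Use \eqref{ham} with $\sigma=s$ and initial data $(y,\mu)$. Since $H=\frac12|\eta|^2+O(|\eta|^4)$, at time $s'-s$ we have
$$
y'=y+M\mu+O(|\mu|^2),\qquad \eta'=\mu+O(|\mu|^2),\qquad M=\int_0^{s'-s}e^{-t}k^{-1}(s+t,y)\,dt,
$$
with tame remainders. The matrix $M$ is tame and uniformly positive. The inverse function theorem gives uniqueness and the tameness of $\mu$, and hence of the trajectory. The action $\int\xi\,ds+\eta\,dy$ has the stated form with $\phi=\int(\eta\cdot\dot y-e^{-t}H)\,dt$, whose integrand is $e^{-t}$ times a tame function. Finally $\pa_{y'}\phi=\eta'$, so $\pa_y\pa_{y'}\phi=-M^{-1}+O(\ep_0)$.
\end{proof}

By time reversal, $\tau$ is also the action of the ray descending from $z'$ to $z$. By \eqref{flow}, $|\mu|$ decreases with height. Hence $(z,z')$ remains in $\cC$ when $z$ moves up the ray, as long as $s\le s'-c_0$.

\section{Parametrix construction}

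Throughout, $\cP$ acts in $z$. An \emph{error of scale $j$} is a kernel
$$
e^j\,\ee\,\ee'\,\hbar_j^{-(n-1)/2}F,
$$
where $F$ is Legendrian of scale $j$ and supported in $\{|s-j|\le C\}$. It is \emph{shallow} if the rays in its microsupport, continued beyond $z$, stay in $\{s\ge j-C\}$. A kernel is \emph{negligible at scale $j$} if it is $\ee\ee'$ times a function that is $O(\hbar_j^\infty)$ with all derivatives in $(z,z',h)$. Powers of $h^{-1}$ and $e^j$ are harmless here, since both are at most $\hbar_j^{-1}$.

Take a tame, uniformly locally finite partition of unity in $z'$, subordinate to small coordinate balls. Let $\chi$ be one of its members, and choose an integer $l\ge0$ with $|s'-l|\le1$ on $\supp\chi$. We solve $\cP G=\chi$ up to negligible kernels, keeping the support in $z'$ near $\supp\chi$.

\subsection{Near the diagonal}
Put $\hbar=\hbar_l$. Near $\supp\chi$, $e^{-2l}\cP$ is an $\hbar$-differential operator with tame coefficients. Its principal symbol $p$ is elliptic for large $|\zeta|$, and $|dp|\ge c$ on $\{p=0\}$. The last bound is clear in the end, and follows from (Q3) in the core.

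Let $\gamma(\zeta)$ be a cutoff equal to $1$ near the characteristic set. The elliptic parametrix $A$ satisfies $e^{-2l}\cP A=(1-\gamma(\hbar D))\chi+O(\hbar^\infty)$. Let $W(t)$, $0\le t\le t_0$, be the WKB solution of
$$
(\hbar D_t+e^{-2l}\cP)W=O(\hbar^\infty),\qquad W(0)=\gamma(\hbar D)\chi .
$$
Choose $\vartheta\in C_c^\infty([0,t_0))$ equal to $1$ near $0$, and put $B=\frac i\hbar\int_0^\infty\vartheta W\,dt$. This has the form \eqref{B}. We cut off both kernels inside the chart, which changes them by $O(\hbar^\infty)$. Integration by parts gives
$$
\cP\,e^{-2l}(A+B)=\chi+\int\vartheta'(t)W(t)\,dt+O(\hbar^\infty).
$$
The integral on the right has the factor $\hbar^{-n}$ and the $n+1$ phase variables $(t,\zeta)$. Its phase parametrizes $L_+$, and is uniformly nondegenerate near its critical set because $|dp|\ge c$. Up to a negligible kernel it is therefore an error of scale $l$.

Fix a large $l_0$. If $l\le l_0$, this error is trivially shallow. Let $l>l_0$. For $t_0$ small, there is $c_0>0$ such that $s\le s'-3c_0$ on those segments in its microsupport that end with $\nu\le-1/2$. Take $\ep_0$ from Lemma~\ref{cone}. By cutting the amplitude, split off a part $F^{\rm in}$ on which $\nu<0$ and $|\mu|<\ep_0/4$ at $z$, leaving a part on which $\nu\ge0$ or $|\mu|\ge\ep_0/8$. The latter is shallow by Lemma~\ref{rays}(ii). By (L1), up to a negligible kernel,
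$$
F^{\rm in}=\hbar_l^{-(n-1)/2}e^{i\tau/h}\tilde f(z,z',\hbar_l),
$$
where $\tilde f$ is tame and supported in $\cC\cap\{2c_0\le s'-s\le C,\ |\mu|\le\ep_0/3\}$.

\subsection{Along the incoming radial rays}
The rays of $F^{\rm in}$ may cross arbitrarily many shells. We remove this error by a single WKB construction on all of $\cC$. Put
$$
a_0=|\det\pa_y\pa_{y'}\tau|^{1/2}\,|\pa_s\tau|^{-1/2},
$$
with the determinant taken relative to the density on $Y$. By Lemma~\ref{cone}, the functions $e^{-s}|\pa_s\tau|$ and $e^{-(n-2)s/2}a_0$ are tame and bounded below.

The rays from $z'$ are labelled by $\pa_{y'}\tau$. The contraction of $ds\,dy$ with $a_0^2\nabla\tau$ is, up to sign, the pullback of the volume form under this labelling. It is therefore closed, that is, $\dv(a_0^2\nabla\tau)=0$. For
$$
u=h^{-(n+1)/2}e^{-s'/2}e^{i\tau/h}a_0\,b,
$$
equation \eqref{cP} now gives
\begin{equation}\label{wkb}
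\cP u=2i\,h^{-(n-1)/2}e^{-s'/2}e^{i\tau/h}a_0|\pa_s\tau|\,\Big(\frac{db}{ds}+he^{-s}\cL_0b\Big).
\end{equation}
Here $d/ds$ is the derivative along the rays from $z'$, and $\cL_0$ is a second order operator with tame coefficients.

On $\supp F^{\rm in}$ the prefactor in \eqref{wkb} has size $\hbar_l^{-(n-1)/2}$. So $\cP u=-F^{\rm in}$ requires the last bracket to equal a series $\sum_m(he^{-s})^mf_m$, with $f_m$ tame and supported in $\{2c_0\le s'-s\le C\}$. Seek $b\sim\sum_m(he^{-s})^mb_m$, vanishing for $s>s'-2c_0$. The transport equations have the solution
$$
b_m(z,z')=-\int_0^{s'-s-c_0}e^{-mt}\,(f_m-\cL_{m-1}b_{m-1})(z(t),z')\,dt .
$$
Here $b_{-1}=0$, $\cL_m=e^{ms}\cL_0e^{-ms}$, and $z(t)$ is the point of the ray at height $s+t$. For $m=0$ the integrand is supported in an interval of bounded length. For $m\ge1$ the factor $e^{-mt}$ is integrable. By Lemma~\ref{cone} and induction, every $b_m$ is tame. Let $b$ be a Borel sum in the variable $he^{-s}$. Then the bracket in \eqref{wkb} has the required value up to $O((he^{-s})^\infty)$, with all derivatives.

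Let $\chi_1$ be a tame function of $s$ and $|\mu(z,z')|^2$, supported in $\{s>s_0,\ |\mu|\le3\ep_0/4\}$ and equal to $1$ on $\{s\ge s_0+1,\ |\mu|\le\ep_0/2\}$. Extend $\chi_1u$ by zero, and decompose with a partition of unity subordinate to the shells $\{|s-j|<1\}$. On such a shell
$$
\tau=\rho+\rho'+e^j\psi,\qquad \psi=e^{s-j}(\phi-2)\ \text{ tame},
$$
and $u$ has size $h^{-1}|\ee\ee'|\hbar_j^{-(n-1)/2}$. Thus the $j$th piece of $\chi_1u$ is a contribution to $K_j$ in \eqref{form}, with no phase variables.

In the same way, $\cP(\chi_1u)+F^{\rm in}-[\cP,\chi_1]u$ is a sum of negligible kernels, one at each scale, and the $j$th piece of $[\cP,\chi_1]u$ is an error of scale $j$. On the support of this error either $s\le s_0+1$ or $|\mu|\ge\ep_0/2$. It is therefore shallow, by Lemma~\ref{rays}(ii).

\subsection{At the propagating Legendrian}
All remaining errors are shallow. We remove them one scale at a time.

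\begin{lemma}\label{out}
If $F$ defines a shallow error of scale $j$, there is $K$, Legendrian of scale $j$, such that $e^{-j}\cT K=F+O(\hbar_j^\infty)$ with all derivatives.
\end{lemma}

\begin{proof}
Put $\hbar=\hbar_j$ and $s_1=j+C_1$, where $C_1$ is a large constant. On $\{j-C\le s\le s_1+2\}$ the operator $\hbar e^{-j}\cT=e^{-2j}\ee^{-1}\cP\ee$ is an $\hbar$-differential operator with tame coefficients and real principal symbol. By shallowness and Lemma~\ref{rays}(i), the rays from $F$ leave this region through its top in bounded time, and do not return. Apply (L2) and cut off the result between heights $s_1$ and $s_1+1$. This reduces us to an $F$ supported in $\{s_1<s<s_1+1\}$, on rays with $\nu>0$. By Lemma~\ref{rays}(iii), their angular momenta, divided by $e^j$, are bounded independently of $C_1$.

Put $\theta=e^{j-s}$, and use \eqref{ham} with $\sigma=j$. For $C_1$ large, the flow from $s_1$ to any $s\ge s_1$ is within $O(e^{-C_1})$ of the identity, with all derivatives. So in a chart of $Y$, and for $\eta$ in the relevant bounded set, the problem
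$$
\pa_s\psi+\theta H(s,y,\pa_y\psi)=0,\qquad\psi|_{s=s_1}=y\cdot\eta
$$
has a solution for all $s\ge s_1$. Both $\psi$ and $\theta^{-1}\pa_s\psi$ are tame, and $\pa_y\pa_\eta\psi$ is close to the identity.

The rays cross $\{s=s_1\}$ uniformly transversally. Hence the restriction of the Lagrangian to this hypersurface is parametrized by boundedly many tame, uniformly nondegenerate phases $\varphi(\tilde y,z',v)$. Its flowout is parametrized, for all $s\ge s_1$, by
$$
\Psi=\psi(s,y,\eta)-\tilde y\cdot\eta+\varphi(\tilde y,z',v),
$$
with phase variables $(v,\tilde y,\eta)$. To check uniform nondegeneracy, prescribe the variations of $\pa_v\Psi$, $\pa_{\tilde y}\Psi$ and $\pa_\eta\Psi$ in this order. They are obtained by varying $(\tilde y,z',v)$, then $\eta$, and then $y$.

By (L1), write $F$ with these phases and with tame amplitudes $f$ supported in $\{s_1<s<s_1+1\}$. By \eqref{cT}, $e^{-j}\cT=2\theta^{-1}D_s+\hbar\cL$. The equation for $\psi$ says that $2\theta^{-1}\pa_s\psi+(\pa_s\psi)^2+|\pa_y\psi|^2=0$. Therefore
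$$
\tfrac i2\,\theta\,e^{-i\Psi/\hbar}\,e^{-j}\cT\,e^{i\Psi/\hbar}=(1+\theta\,\pa_s\psi)\,\pa_s+\theta\,T+\tfrac i2\,\hbar\,\theta\,\cL,
$$
where $T$ is the sum of a tame real vector field in $y$ and a tame function.

Solve the transport equations for $a\sim\sum\hbar^ma_m$, with right side $\frac i2\theta f$ and zero data at $s_1$. Each has the form $\pa_sa_m=\theta(T'a_m+\text{tame})$, with $T'$ of the same type as $T$. Since $\theta$ is integrable, induction shows that $a_m$ and $\theta^{-1}\pa_sa_m$ are tame. The supports move by $O(e^{-C_1})$ in $y$, so they stay in the chart. Take a Borel sum in the space of amplitudes for which $a$ and $\theta^{-1}\pa_sa$ are tame. The corresponding oscillatory integral is $K$.
\end{proof}

Subtracting $h^{-1}\ee\ee'\hbar_j^{-(n-1)/2}K$ from the parametrix removes the error. Now sum over $\chi$. Each $\chi$ has produced boundedly many terms and negligible kernels at each scale, and $\sum_jO(\hbar_j^\infty)=O(h^\infty)$. We obtain $G_0$ of the form \eqref{form} with
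\begin{equation}\label{G0}
\cP G_0=\operatorname{Id}+\,\ee\ee'f_0,\qquad h^{-N}f_0\ \text{ tame for all }N .
\end{equation}

\subsection{At the boundary}

\begin{lemma}\label{formal}
For $f\in\cB$ there is $a\in\cB$ with $\cT a-f\in\cS$. This holds uniformly for tame families, with parameters. Given $m$, one can also arrange that
$$
\|a\|_{C^m}+\|e^{ms}(\cT a-f)\|_{C^m}\le C\|f\|_{C^{m'}},
$$
with $C$ and $m'$ depending only on $m$.
\end{lemma}

\begin{proof}
On the end, $Jf=-\frac i2\int_s^\infty e^{-t}f(t,\cdot)\,dt$ is a right inverse of $2e^sD_s$, and it maps $e^{-ms}\cB$ to $e^{-(m+1)s}\cB$. By \eqref{cT}, we may take for $a$ an asymptotic sum of $\sum_\ell(-hJ\cL)^\ell Jf$, with each term cut off to large $s$. For the last assertion, use fixed cutoffs when $\ell\le m+2$, and move the others far enough out.
\end{proof}

Apply this to $f_0$, with $z'$ and $h$ as parameters, in the space of families that are $O(h^\infty)$. Changing $K_\infty$ accordingly, we obtain $G$ of the form \eqref{form} with
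\begin{equation}\label{G}
\cP G=\operatorname{Id}+\cE,\qquad h^{-N}e^{Ns}\,\cE/\ee'\ \text{ tame for all }N .
\end{equation}

Each derivative of $K_j$ is bounded by a power of $e^j/h$, and $K_j$ is supported in $\{s,s'\ge j-C\}$. The operators $A_j$ and $B_j$ and their transposes have similar bounds on smooth functions, and are localized near height $j$. It follows that both $G$ and its bilinear transpose $G^t$ map $\cS$ to $\ee\cB$, with bounds polynomial in $1/h$.

\begin{remark}
Suppose that $h\ge h_0$. For $l\le l_0$ use an ordinary elliptic parametrix. Errors of bounded scale are now negligible as they stand. The rays in the other shallow errors never meet the core. So \eqref{G} holds without (Q3).
\end{remark}

\section{Resolvent from parametrix}

For $h$ of order one the error $\cE$ is not small. We need a uniqueness theorem that uses only (Q1) and (Q2).

\begin{lemma}\label{rellich}
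An outgoing solution of $\cP u=0$ vanishes identically.
\end{lemma}

\begin{proof}
Write $u=\ee a$. By \eqref{cT}, $\pa_sa=\frac h{2i}e^{-s}\cL a$, so $a$ has a limit in $C^\infty(Y)$ as $s\to\infty$. Green's formula gives
$$
0=\Im\int_Y\bar u\,\pa_su\,dy=h^{-1}\int_Y|a|^2dy+O(e^{-s}).
$$
So the limit is zero, and repeated integration from infinity gives $a\in\cS$.

Regard $v=\rho^{1/2}u$ as a function of $\rho$ with values in $L^2(Y)$. In this proof a dot denotes $d/d\rho$. Then
$$
\ddot v=Mv,\qquad M=\rho^{-2}(\Lambda-\tfrac14)-h^{-2}.
$$
By (Q2), $\rho\dot M\le-cM-c'$ as quadratic forms for large $\rho$, with $c,c'>0$. Put $N=\|v\|^2$ and $F=\|\dot v\|^2-\langle Mv,v\rangle$. Then
$$
\rho\dot F=-\rho\langle\dot Mv,v\rangle\ge-cF+c'N .
$$
Since $\rho^cF\to0$, integration gives $-F(\rho)\ge c'\int_\rho^\infty N(t)\,dt/t$. Where $N>0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{logc}
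\frac{d^2}{d\rho^2}\log N\ge-\frac{2F}N\ge\frac{2c'}{N(\rho)}\int_\rho^\infty N(t)\,\frac{dt}t .
\end{equation}

Suppose that $N(\rho_1)>0$ for some large $\rho_1$. By convexity $\log N$ stays above its tangent line. So $N>0$ on $[\rho_1,\infty)$, and the derivative of $\log N$ is bounded below there. Hence $N(t)\ge c''N(\rho)$ for $\rho\le t\le\rho+1$, and the right side of \eqref{logc} is at least a positive multiple of $1/\rho$. This forces $N\to\infty$, a contradiction. Thus $u=0$ near infinity, and $u\equiv0$ by unique continuation for second order elliptic equations.
\end{proof}

\begin{proposition}\label{inverse}
For each $f\in\cB$ there is a unique $a\in\cB$ with $\cT a=f$. For all $k$ and $\ell$ there are $C$ and $m$, uniform over the family, with
\begin{equation}\label{est}
\|\pa_h^\ell\,\cT^{-1}f\|_{C^k}\le Ch^{-m}\|f\|_{C^m}.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{rellich}. We first solve $\cP u=f$ for $f\in\cS$. The operator $\cE$ maps $L^1(dm)$ to $\cS$, so it is compact on $L^1$. The range of $\operatorname{Id}+\cE$ is thus the annihilator of the finite-dimensional space $\mathcal N=\ker(\operatorname{Id}+\cE^t)\subset L^\infty$. By \eqref{G}, $\mathcal N\subset\ee\cB$, so $\cP$ is injective on $\mathcal N$. Since $\cP^t=\cP$, we can choose $u_0\in C_c^\infty(X)$ such that $f-\cP u_0$ annihilates $\mathcal N$. Then $f-\cP u_0=(\operatorname{Id}+\cE)f_1$, where necessarily $f_1\in\cS$. The function $u=u_0+Gf_1$ is an outgoing solution.

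For two outgoing functions, $u_1\pa_su_2-u_2\pa_su_1=O(e^{-s})$. So Green's formula for the bilinear pairing has no boundary term. Pairing $\cP u=f$ with $G\varphi$, $\varphi\in C_c^\infty$, we find
\begin{equation}\label{left}
u=G^tf-\cE^tu .
\end{equation}
We claim that for some $m$, uniformly,
\begin{equation}\label{sup}
\|u\|_{L^\infty}\le m\,h^{-m}\|e^{ms}f\|_{C^m}.
\end{equation}
For small $h$ this follows from \eqref{left}, since $\cE^t=O(h^\infty)$ on $L^\infty$.

If it failed for every $m$, there would be operators $\cP_m$ in the family, with $h_m$ bounded below, and outgoing $u_m$, such that $\|u_m\|_{L^\infty}=1$ and $\cP_mu_m\to0$ in $\cS$. By \eqref{left}, $u_m/\ee$ is bounded in $\cB$. Pass to a subsequence along which $h_m$, the coefficients and $u_m$ converge locally in $C^\infty$. The limiting operator satisfies (Q1) and (Q2). The limit of $u_m$ is an outgoing solution of the homogeneous equation, and it is nonzero because $|u_m|\le Ce^{-s/2}$. This contradicts Lemma~\ref{rellich}.

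Inserting \eqref{sup} in \eqref{left} bounds every $C^k$ norm of $u/\ee$. Lemma~\ref{formal} then gives existence for all $f\in\cB$, together with \eqref{est} for $\ell=0$. Finally, the unbounded term $2e^sD_s$ of \eqref{cT} does not depend on $h$. So the $h$-derivatives of $\cT$ act on $\cB$, with bounds polynomial in $1/h$. The identity
$$
\cT_h^{-1}-\cT_{\tilde h}^{-1}=\cT_h^{-1}(\cT_{\tilde h}-\cT_h)\cT_{\tilde h}^{-1}
$$
gives \eqref{est} for all $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The outgoing inverse is $\cR=h^{-1}\ee\,\cT^{-1}\ee^{-1}$. By \eqref{G} and uniqueness, $\cR=G-\cR\cE$. The kernel of $\cR\cE$ is
$$
h^{-1}\ee\ee'\,\cT^{-1}\big(\cE/(\ee\ee')\big),
$$
where $z'$ is a parameter. The function $\cE/(\ee\ee')$ is $O(h^\infty)$ with all derivatives. By \eqref{est}, so is its image under $\cT^{-1}$. Thus $\cR\cE$ only changes $K_\infty$. Condition (Q3) was used only to construct $G$, so the last assertion follows from the remark after \eqref{G}.
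\end{proof}

\part{Applications}
\section{Long-range potentials and the threshold}

\begin{lemma}\label{normal}
Under \textup{(A)} or \textup{(B)} there are coordinates, depending continuously on $E$, in which the operators $P$, $E\in I$, form a family with quasiconic ends. They are related to $(\log r,y)$ by a diffeomorphism that has a tame differential, as does its inverse. Moreover $\rho\asymp\varpi$ and $\Omega\asymp r$.
\end{lemma}

\begin{proof}
The function $r\pa_r\log\varpi$ equals $1$ in case (A), and lies between $1$ and $1-\alpha/2>0$ in case (B). Its $r\pa_r$-derivatives are bounded uniformly in $E$. Put
$$
e^\sigma=\int_0^r\varpi\,\frac{dr}r,\qquad\beta=\varpi e^{-\sigma}=r\pa_r\sigma .
$$
Then $\beta$ lies between the same two constants. It is tame, since $r\pa_r\log\beta=r\pa_r\log\varpi-\beta$. Also $U=E-V$ belongs to $(\varpi/r)^2(1+S^{-\ep})$, uniformly in $E$. So for some $0<\ep'<1$,
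$$
Ug=e^{2\sigma}\big(d\sigma^2+\beta^2k_0+O(e^{-\ep'\sigma})\big).
$$
In this proof all $O$-terms hold with all derivatives.

Write covectors as $e^\sigma(\nu\,d\sigma+\mu\,dy)$. Near $\nu=1$, $\mu=0$, the unit cosphere bundle of $Ug$ is a graph
$$
\nu=N(\sigma,y,\mu)=(1-\beta^{-2}|\mu|_{k_0}^2)^{1/2}+O(e^{-\ep'\sigma}).
$$
Consider the geodesics normal to $\{\sigma=s_0\}$, with $s_0$ large. With $\sigma$ as parameter and $\rho$ as arc length, they solve
$$
\dot y=-\pa_\mu N,\qquad\dot\mu=-\mu+\pa_yN,\qquad\dot\rho=e^\sigma(N-\mu\cdot\pa_\mu N),
$$
starting from $(y_0,0,e^{s_0})$. Here $\pa_yN=O(|\mu|^2+e^{-\ep'\sigma})$ and $\pa_\mu N=O(|\mu|+e^{-\ep'\sigma})$. The first two equations are equivalent to
$$
y=y_0-\int_{s_0}^\sigma\pa_\mu N\,dt,\qquad\mu=\int_{s_0}^\sigma e^{t-\sigma}\,\pa_yN\,dt .
$$
Measure $y$ in the supremum norm and $\mu$ by $\sup e^{\ep'(\sigma-s_0)}|\mu|$. On the set $\{|\mu|\le Ce^{-\ep'\sigma}\}$, the first integral has bounded Lipschitz constant in $\mu$. The other three Lipschitz constants are $O(e^{-\ep's_0})$. So, after giving the norm of $\mu$ a large fixed weight, we have a contraction when $s_0$ is large. Solving, and differentiating the equations, we obtain
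$$
y-y_0=O(e^{-\ep's_0}),\qquad\mu,\ \dot y=O(e^{-\ep'\sigma}),\qquad\log\rho=\sigma+O(e^{-\ep'\sigma}),
$$
with constants independent of $s_0$ and $E$.

Hence $(s,y_0)$, with $s=\log\rho$, are coordinates on the end, and they are close to $(\sigma,y)$ with all derivatives. We extend this change of coordinates over the core by interpolation. By the Gauss lemma, $Ug=d\rho^2+\rho^2k(s)$. If $y_s$ denotes the map $y_0\mapsto y$ at height $s$, then
$$
\rho^2k(s)=\varpi^2\big(y_s^*k_0+O(e^{-\ep's})\big),\qquad\pa_sy_s=O(e^{-\ep's}).
$$
This gives (Q1). It also gives (Q2), because $\pa_s\log\varpi$ is bounded below and $s_0$ is large. Finally $\rho\asymp\varpi$ and $\Omega=\rho/\sqrt U\asymp r$.
\end{proof}

It remains to identify the outgoing inverse with the boundary value of the resolvent. The manifold is complete and $V\ge-Cr^2$, so $P$ is essentially self-adjoint on $C_c^\infty$ \cite{BMS}. Its domain is therefore the maximal one.

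\begin{lemma}\label{lap}
Let $E>0$ and $f\in C_c^\infty(X)$. As $\gamma\downarrow0$, $(P-i\gamma)^{-1}f$ converges in $L^2_{\rm loc}$ to $w\cR(\Omega^2w^{-1}f)$.
\end{lemma}

\begin{proof}
Fix $h$ and $E$. Multiplication by $w$ identifies $P$ with $\tilde P=\Omega^{-2}\cP$ acting on $\mathcal H=L^2(\Omega^2dm)$. We have $\Omega^2\asymp e^{\lambda s}$, where $\lambda=4/(2-\alpha)$ in case (B) with $\alpha<0$, and $\lambda=2$ otherwise. In all cases $1\le\lambda\le2$.

Let $u$ be the outgoing solution of $\tilde Pu=\tilde f\in C_c^\infty$. Choose a smooth $T\ge0$ with $2he^s\pa_sT=\Omega^2$ on the end, and put $u_\gamma=e^{-\gamma T}u$. Changing variable from $s$ to $T$ shows that $\|u_\gamma\|_{\mathcal H}=O(\gamma^{-1/2})$. By \eqref{cT},
\begin{equation}\label{damp}
(\tilde P-i\gamma)u_\gamma=\tilde f+\gamma f_\gamma,
\end{equation}
where $\gamma f_\gamma=h^2\Omega^{-2}\ee\,[\cL,e^{-\gamma T}](u/\ee)$ near infinity. The derivatives of $T$ are $O(1+T)$, and $T=O(se^{(\lambda-1)s})$. So $|f_\gamma|\le C\Omega^{-2}e^{-s/2}(1+T)$, and this function is in $\mathcal H$ because $\lambda<3$. By dominated convergence, $f_\gamma$ has a limit in $\mathcal H$.

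Pairing \eqref{damp} with $v\in\ker\tilde P$ gives $\langle\tilde f,v\rangle=O(\gamma^{1/2})$. Since $\tilde f$ is arbitrary, $\ker\tilde P=0$. By the spectral theorem $\gamma(\tilde P-i\gamma)^{-1}\to0$ strongly. Thus \eqref{damp} shows that $u_\gamma-(\tilde P-i\gamma)^{-1}\tilde f\to0$ in $\mathcal H$. Since $u_\gamma\to u$ locally, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{normal} the family has quasiconic ends, and tame functions are the same as symbols of order zero. A ray that enters the end from the core never returns, by \eqref{flow}. So nontrapping at each $E$, and compactness of $I$, give (Q3). Theorem~\ref{general} gives \eqref{form} uniformly on $I$, with $w\asymp\Omega^{1-n/2}\asymp r^{1-n/2}$. For $E>0$, Lemma~\ref{lap} identifies $ww'\cR$ with the kernel of $R$.

Finally let $E\downarrow0$ in case (B), with $h$ fixed. For compactly supported $f$, the functions $\ee^{-1}\cR f$ stay bounded in $\cB$, and the coefficients converge locally. Every limit point therefore gives an outgoing solution at $E=0$. This solution is unique by Lemma~\ref{rellich}. So the limit exists and is the outgoing inverse at zero energy.
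\end{proof}

\section{Repulsive potentials}

\begin{proof}[Proof of Corollary~\ref{rep}]
We have $P/E=\hat h^2\Delta_{\hat g}+\hat V-1$, with $\hat V=V/E$. Decreasing $\delta$, we may assume that $\hat V\ge2$ on $\{\hat r\le6\delta\}$. On $\{\hat r\ge\delta/2\}$ the data $\hat g$ and $\hat V$ satisfy (A) uniformly. As $E\to0$ they converge there to the exact cone and to $Z\hat r^{-\alpha}$.

Fill in the region $\{\hat r<\delta\}$ with a tame metric and a tame potential that is at least $2$. Call the resulting operator $\hat P$, and its symbol $p$. On $\{p=0\}$,
$$
H_p^2\,\hat r^2=8|\zeta|^2+4\alpha\hat V+o(1)\ge c>0
$$
for small $E$. So $\hat P$ is uniformly nontrapping. Lemma~\ref{normal} uses only the symbol bounds of the data. Hence the outgoing resolvent $\hat R$ of $\hat P$ has the required form, uniformly.

Call a kernel \emph{residual} if it contributes only to $K_\infty$. On $\{\hat r\le3\delta,\ \hat r'\ge4\delta\}$ the kernel $\hat R$ is residual. Indeed, on a slightly larger set $\hat R/(w'\ee')$ has polynomially bounded derivatives and is annihilated by $\hat P$, which is semiclassically elliptic there. By symmetry the same holds with the variables exchanged.

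Let $\chi=0$ for $\hat r\le\delta$ and $\chi=1$ for $\hat r\ge2\delta$, and put $D=[\hat P,\chi]$. Let $\mathbf 1$ be the indicator function of $\{\hat r\ge4\delta\}$, and put $R_1=ER$. Uniqueness of outgoing solutions gives
$$
R_1\mathbf 1=\chi\hat R\mathbf 1-R_1D\hat R\mathbf 1,\qquad\chi R_1=\hat R\chi+\hat RDR_1 .
$$
Therefore
$$
\mathbf 1(R_1-\hat R)\mathbf 1=-\mathbf 1(\hat R\chi+\hat RDR_1)D\hat R\mathbf 1 .
$$
This is residual, apart from its $\hat h$-derivatives, provided that $R_1$ is uniformly bounded on $L^2(\{\delta\le\hat r\le2\delta\})$.

To see that it is, let $u=R_1f$ with $f$ supported in this shell. Let $\chi_1=1$ for $\hat r\le4\delta$ and $\chi_1=0$ for $\hat r\ge5\delta$. Pairing the equation with $\chi_1^2u$ and using $\hat V\ge2$ gives
$$
\|\chi_1u\|^2\le\|f\|\,\|\chi_1u\|+\hat h^2\|u\nabla\chi_1\|^2 .
$$
On $\supp\nabla\chi_1$ we have $u=\hat R(\chi f+Du)$, so $\|u\nabla\chi_1\|=O(\hat h^\infty)(\|f\|+\|\chi_1u\|)$. Hence $\|\chi_1u\|\le2\|f\|$ for small $\hat h$.
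\end{proof}

\section{Failure at the endpoints}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We take $r=|z|$ near infinity and $Y=S^{n-1}$. Along rays, the second derivative of $|z|^2$ is $8(E-V)-4z\cdot\nabla V$. In case (i) this is positive for large $E$. In case (ii) it equals $8E+8\langle z\rangle^{-4}$. This proves the nontrapping assertions.

(i) After rescaling $V$ and $E$ we may take $h=1$. Suppose that \eqref{bound} holds on an open interval $I$. Let $E\in I$, $f\in C_c^\infty$ and $v=r^{(n-1)/2}Rf$. Then $v$ is bounded, and interior elliptic estimates bound $\pa_rv$ and $r^{-1}\nabla_Yv$. For large $r$,
$$
\pa_r^2v=Mv,\qquad M=r^{-2}(\Delta_Y+c_n)+V_0-E,
$$
with $c_n$ a constant. Norms below are taken on $Y$. The bounded function $\|\pa_rv\|^2-\langle Mv,v\rangle$ has derivative $2r^{-3}\langle(\Delta_Y+c_n)v,v\rangle$. Hence
\begin{equation}\label{mor}
\int^\infty r^{-3}\|v\|^2_{H^1}\,dr<\infty .
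\end{equation}

Let $D$ be the skew-adjoint part of $\nabla V_0\cdot\nabla_Y$, and put $J=r^{-1}\Re\langle\pa_rv,Dv\rangle$. Then $|J|\le Cr^{-1}\|v\|_{H^1}\le C$, and
$$
\pa_r(rJ)=\tfrac12\langle[M,D]v,v\rangle=-\tfrac12\|v\nabla V_0\|^2+O(r^{-2}\|v\|_{H^1}^2).
$$
Divide by $r$ and integrate. By \eqref{mor} and the Cauchy--Schwarz inequality,
$$
\int^T\|v\nabla V_0\|^2\,\frac{dr}r=O\big((\log T)^{1/2}\big).
$$
Since $v$ is bounded and $\nabla V_0\ne0$ almost everywhere, $\liminf_{r\to\infty}\|v\|=0$.

By Green's formula the flux $\Im\langle\pa_rv,v\rangle$ equals $\Im\int_X(Rf)\bar f$ for all large $r$. This quantity therefore vanishes, for every $E\in I$ and every $f$. A positive measure whose Poisson integral tends to zero at every point of $I$ gives no mass to $I$. So $I$ is disjoint from the spectrum of $\Delta+V$. But Weyl sequences show that the spectrum contains $(\min V_0,\infty)$, a contradiction.

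(ii) Put $t=\log r$. On multiples of a spherical harmonic $Y_m$ of degree $m$, our choice of $h$ gives
$$
r^{1+n/2}\,P\,r^{1-n/2}=h^2D_t^2+\langle z\rangle^{-2}-Er^2 .
$$
Fix $0\ne\varphi\in C_c^\infty((1,2))$. For large $T$, let $u=r^{1-n/2}\varphi(t/T)Y_m$ and $0<E\le e^{-5T}$. On $\supp u$ we have $\varpi\asymp1$ and $Pu=O(T^{-2}r^{-1-n/2})$. Since $u=RPu$, and $\supp u$ has length $O(T)$ in $t$, a uniform bound \eqref{bound} would give $|u|\le CT^{-1}r^{1-n/2}$. This is false for large $T$.
\end{proof}

\end{document}
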